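# Multi-Agent Contract Design beyond Favorable Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a principal who hires several agents with hidden actions and possibly correlated private types, under an arbitrary finite technology. Optimal contracts for this model rest on two assumptions: the principal knows the instance, and the agents play the equilibrium that the principal prefers. We remove both. First, we determine for every instance the profit that finite limited-liability mechanisms can guarantee in *all* equilibria. It equals the minimum of the usual best-equilibrium optimum over the *retracts* of the instance, which are coarser games that no incentive can force the agents to leave. Second, we construct one sequence of mechanisms whose guarantee converges to this value on every instance. The sequence does not depend on the actions, costs, technology, types, prior or risk attitudes. Finally, we study the value itself. When action costs are distinct, the worst retract is computable in polynomial time, and for almost every technology the worst-equilibrium and best-equilibrium optima coincide. With tied costs, the value is NP-hard to approximate within any factor.

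## 1 Introduction

A contract offered to a team creates a game among its members. Cacciamani, Bernasconi, Castiglioni and Gatti [CBCG24] study this problem with arbitrary action sets and outcome distributions. They show that randomized contracts, which correlate secret recommendations with payments, can be far more profitable than deterministic ones. They also compute almost optimal randomized contracts, with or without types.

The profit of such a contract is that of one chosen equilibrium. As Mookherjee [Moo84] observed, an optimal team contract may have other equilibria in which the agents shirk. Moreover, writing the contract requires the cost of every action and the outcome distribution of every action profile, although the principal never observes an action. This raises three questions:

1. *How much profit can a mechanism guarantee in every equilibrium?*
2. *How much of it can be guaranteed without knowing the instance?*
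3. *When does this match the best-equilibrium optimum, and can it be computed?*

### 1.1 Our Contributions

We answer the first question with a minimax theorem that holds for all finite instances (Theorem 3.1). A *retraction* $\varphi$ pools some types and confines the agents to certain mixed actions, so that any deviation can be imitated within those actions at no greater cost. It defines a new instance $I^\varphi$. We prove that

$$\sup_{\text{mechanisms}}\ \min_{\text{equilibria}}\ \text{profit}\;=\;\min_{\varphi}\ \mathrm{Opt}(I^\varphi),$$

where $\mathrm{Opt}$ is the best-equilibrium value of randomized contracts. The theorem allows mixed equilibria, correlated types and risk aversion. It assumes no identifiability, monotonicity or complementarity.

The answer to the second question is: all of it. One sequence of finite mechanisms, built from the number of agents and the rewards of the outcomes, approaches this value on every instance. This fails with a single agent.

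For the third question, suppose that each type's actions have distinct costs. Then the minimizing retraction is computable in polynomial time (Theorem 5.1), and for almost every technology it causes no loss (Theorem 5.2). Hence, on almost every instance, an uninformed principal can approach in every equilibrium the profit that [CBCG24] obtain for an informed principal in the best one. For known risk-neutral instances without types, a dominance-solvable contract of polynomial size suffices (Theorem 5.3). Ties in costs make the value inapproximable (Proposition 5.1).

The detail-free mechanisms are an existence result. They are very large, they rely on equilibrium play under a common prior, and their payments are not bounded along the sequence. Their convergence is pointwise, and Remark 3.1 shows that it cannot be uniform.

### 1.2 Related Works

**Works on Unique Implementation in Teams.** Ma [Ma88] and Arya, Glover and Hughes [AGH97] use messages to remove unwanted equilibria, under conditions on the technology or on what the agents observe. Winter [Win04] and Halac, Lipnowski and Rappoport [HLR21] find the cost of uniquely inducing effort through success bonuses, with binary actions and complementarities; see also [Hal25]. Dütting, Ezra, Feldman and Kesselheim [DEFK24, DEFK25] give constant-factor guarantees in all equilibria for succinct submodular rewards, using much simpler contracts than ours. We know of no earlier exact characterization over all finite mechanisms for general technologies.

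**Works on Mediation and Virtual Implementation.** Rare secret recommendations are the main tool of Rahman and Obara [RO10] and Rahman [Rah12], who characterize what can be enforced in *some* equilibrium. Abreu and Matsushima [AM92] characterize virtual implementation in all equilibria with hidden types but no hidden actions. Our pooling of types is the analogue of their measurability condition, and we borrow their idea of separating types through rarely used menus. On the action side, retractions resemble prep sets [Voo04] and dual reductions [Mye97].

**Works on Uninformed Principals.** Carroll [Car15] and Dai and Toikka [DT22] optimize against the worst technology, whereas our guarantee holds instance by instance. Caillaud and Robert [CR05] and Brooks [Bro13] let an uninformed seller obtain distributional information from the bidders. Our elicitation step builds on this idea, on Samet's iterated expectations [Sam98], and on payment in lottery tickets [RM79]. Hidden actions add a difficulty: the principal has no names for the actions and must make the agents exhibit them.

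## 2 Preliminaries

An instance $I$ has agents $N=\{1,\dots,n\}$ with $n\ge2$, a finite outcome set $\Omega$, and rewards $r_\omega\in[0,1]$. Agent $i$ has finite sets $\Lambda_i$ of types and $A_i$ of actions. The type profile $\lambda$ is drawn from a prior $G$ whose marginals $G_i$ have full support, and agent $i$ observes $\lambda_i$. Action $a_i$ costs $c_i^{\lambda_i}(a_i)\in[0,1]$, and every type has an action of cost zero. The action profile $a$ produces an outcome drawn from $F^\lambda_a\in\Delta(\Omega)$. Functions of actions extend multilinearly to mixed actions.

Payments are nonnegative. Agent $i$'s payoff from payment $p$ is $u_i(p)$ minus the cost, where $u_i$ is continuous, concave, increasing and unbounded, with $u_i(0)=0$. The model of [CBCG24] is the risk-neutral case $u_i(p)=p$. The principal's *profit* is the expected reward minus the expected payments. The instance is common knowledge among the agents.

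### 2.1 Contract Design

A *mechanism* $\mathcal M$ is a finite, possibly randomized protocol to which the principal commits. Messages may be exchanged at any time. Each agent acts once, unobserved, and the outcome is drawn after all have acted. Payments depend on the messages, the principal's randomization and the outcome. *Equilibrium* means mixed Bayes–Nash equilibrium. We define

$$\mathrm{Guar}(\mathcal M,I)=\min_{\text{equilibria of }\mathcal M\text{ in }I}\text{profit},\qquad W(I)=\sup_{\mathcal M}\mathrm{Guar}(\mathcal M,I).$$

The value $\mathrm{Opt}(I)$ is defined like $W(I)$, with a maximum over equilibria.

A *scheme* is a one-round mechanism with finite sets $M_i$ of messages and $T_i$ of *orders*. Given the message profile $m\in M$, it draws an order profile $t\in T$ and payment functions $p_i:\Omega\to\mathbb R_+$ from a finite lottery. Agent $i$ sees only $t_i$ and then acts. A *plan* is a pair $(m_i,\alpha_i)$ with $\alpha_i:T_i\to A_i$. A *behavior* assigns a distribution over plans to every type of every agent.

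A *randomized contract* is a scheme with $M_i=\Lambda_i$ and $T_i=A_i$. It is *incentive compatible* (IC) if truthful and obedient play is an equilibrium. By the revelation principle [Mye82], the profit of any equilibrium of any mechanism is also the profit of an IC randomized contract. For risk-neutral agents, $\mathrm{Opt}(I)$ is therefore the value $\mathrm{Opt_R}$ of [CBCG24] when there are no types. With types, it is at least their dominant-strategy value $\text{B-Opt}_{\mathrm R}$.

### 2.2 Probes and Retractions

A *probe* of agent $j$ is a vector $\nu_j\in[0,1]^{\Lambda_j\times A_j}$. One should read $\nu_j(\lambda_j,a_j)$ as the probability that type $\lambda_j$ sends a given message and would answer a given order with $a_j$. Probes of the other agents define the *test functions* of agent $i$:

$$h_i[\nu_{-i},\omega](\lambda_i,a_i)=\sum_{\lambda_{-i},a_{-i}}G(\lambda_{-i}\mid\lambda_i)\,F^\lambda_a(\omega)\prod_{j\ne i}\nu_j(\lambda_j,a_j).$$

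Write $\langle\nu_i,g\rangle=\sum_{\lambda_i,a_i}G_i(\lambda_i)\nu_i(\lambda_i,a_i)g(\lambda_i,a_i)$. Then, for every $i$,

$$H(\nu,\omega):=\sum_{\lambda,a}G(\lambda)F^\lambda_a(\omega)\prod_j\nu_j(\lambda_j,a_j)=\langle\nu_i,h_i[\nu_{-i},\omega]\rangle.\tag{1}$$

Suppose that each agent $i$ has a partition $\Theta_i$ of $\Lambda_i$ into *cells*, a finite set $B_i$, and *stand-ins* $\varphi_i(\lambda_i,b)\in\Delta(A_i)$ for $b\in B_i$. The *stand-in probes* are

$$\nu_i[\theta_i,b](\lambda_i,a_i)=\mathbb 1[\lambda_i\in\theta_i]\,\varphi_i(\lambda_i,b)(a_i).$$

The *signature* of a mixed action $x$ of type $\lambda_i$ is the list of values at $(\lambda_i,x)$ of all test functions built from stand-in probes. Equivalently, it lists for each $b_{-i}$ the joint law of $(\theta_{-i},\omega)$ that type $\lambda_i$ faces when playing $x$ against the stand-ins $b_{-i}$.

**Definition 2.1.** The partitions and stand-ins form a *retraction* $\varphi$ if:

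- **(R1)** for each $b$, the signature and cost of $\varphi_i(\lambda_i,b)$ depend on $\lambda_i$ only through its cell;
- **(R2)** for each type and action, some mixture of that type's stand-ins has the same signature and no greater cost.

The *retract* $I^\varphi$ has the cells as types, with the induced prior, and the sets $B_i$ as actions. Its costs are those of the stand-ins. Its outcome law at $(\theta,b)$ is the law produced by the stand-ins $b$ conditional on $\lambda\in\theta$, and is arbitrary if $G(\theta)=0$.

Singleton cells with all pure actions form a retraction, whose retract is $I$.

## 3 Worst- to Best-Equilibrium Contract Design through Retractions

Our main result is the following.

**Theorem 3.1.** *For every $n\ge2$, $\Omega$ and $r$, there are mechanisms $\mathcal M_1,\mathcal M_2,\dots$ such that every instance $I$ with these $n$, $\Omega$ and $r$ satisfies*

$$\lim_{K\to\infty}\mathrm{Guar}(\mathcal M_K,I)=W(I)=\min_{\varphi}\mathrm{Opt}(I^\varphi),$$

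*where $\varphi$ ranges over the retractions of $I$.*

Consider two examples with two agents and reward 1 for success. If success requires costly effort from both, then shirking alone is a retraction, so $W=0$. If each agent picks heads or tails for free and success means a match, then uniform mixing is a retraction. Here $W=1/2$ and $\mathrm{Opt}=1$, so mixed stand-ins are needed.

One inequality holds because no mechanism can force the agents out of a retract.

**Lemma 3.1.** *Let $\varphi$ be a retraction. Every equilibrium of a mechanism in $I^\varphi$, played through the stand-ins, is an equilibrium in $I$ with the same profit. Hence $W(I)\le\mathrm{Opt}(I^\varphi)$.*

The other inequality says that retractions are the only obstacle.

**Proposition 3.1.** *For the mechanisms of Section 4, every instance $I$ has a retraction $\varphi$ with $\liminf_K\mathrm{Guar}(\mathcal M_K,I)\ge\mathrm{Opt}(I^\varphi)$.*

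*Proof of Theorem 3.1.* With $\varphi$ from Proposition 3.1,

$$\mathrm{Opt}(I^\varphi)\le\liminf_K\mathrm{Guar}(\mathcal M_K,I)\le\limsup_K\mathrm{Guar}(\mathcal M_K,I)\le W(I)\le\inf_{\psi}\mathrm{Opt}(I^\psi).$$

The last term is at most the first, so all are equal. ∎

**Remark 3.1.** The convergence cannot be uniform. Take two risk-neutral agents with effort cost $1/8$. Let the success probability be $1$, $\epsilon$ or $0$ when two, one or none of them work, with $0<\epsilon\le1/2$. The procedure of Section 5 retains all actions, so $W=\mathrm{Opt}\ge1/2$. Yet a mechanism whose payments are below $1/(8\epsilon)$ has an equilibrium in which nobody works.

**Remark 3.2.** Two agents are necessary. Let one risk-neutral agent produce reward 1 at cost $c$, or reward 0 for free, so that $W=1-c$. A mechanism that earns almost $1/2$ when $c=1/2$ must almost always induce work and cover its cost. When $c=1/4$, the agent can then secure almost $1/4$, which keeps the profit bounded away from $3/4$.

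## 4 A Detail-Free Mechanism

The mechanism uses rare *drills*, each of which pays one agent while the others follow orders from lower-level drills. Higher levels draw out more behaviors, and by compactness some level adds almost nothing new. The behaviors found by then contain a retraction. Meanwhile, forecasts tell the principal which contract to run.

### 4.1 Feedback through Forecasts

Fix message and order sets. The *table* $Y$ of a behavior has as entry $Y(m,t,\omega)$ the probability that the messages are $m$ and the outcome is $\omega$, if orders $t$ are sent regardless of the messages. The profit of any scheme is a linear function of the table, with coefficients known to the principal.

Let $E$ denote expectation and $E_i$ conditional expectation given $\lambda_i$, as operators on $L^2(G)$. An instance is *$K$-regular* if

- $u_i(1)\in[1/K,K]$ for all $i$,
- $G(\lambda)\ge1/K$ on the support of $G$, and
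- $\|E_n\cdots E_1-E\|\le1-1/K$.

The next lemma lets the choice of scheme depend on the table of the equilibrium being played.

**Lemma 4.1.** *Let $Q^1,\dots,Q^D$ be schemes with common message and order sets. Let $w:\mathbb R^{M\times T\times\Omega}\to\Delta(\{1,\dots,D\})$ be continuous, and let $Q(y)$ be the mixture $\sum_dw_d(y)Q^d$. For all $K$ and $\eta>0$ there is a mechanism such that, in every $K$-regular instance, every equilibrium induces a behavior with table $Y$ for which:*

1. *every plan that a type uses is within $\eta$ of a best response in the fixed scheme $Q(Y)$;*
2. *the profit is within $\eta$ of the profit of $Q(Y)$ under this behavior.*

### 4.2 Drills and Sessions

Fix $K$. Each agent has finitely many *roles*. A role has a level in $\{0,\dots,K\}$, a message set and a signal set, both of the form $\{1,\dots,d\}$ with $d\le K$. An agent's message lists one message per role, and an order is a pair (role, signal). A plan thus splits into one *local plan* per role, consisting of a message and a map from signals to actions.

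A lottery is *on the grid* if its probabilities are multiples of $1/K$ and its payments lie in $\{0,1/K,\dots,K\}$. Each agent has one role of level 0, with one message and one signal. For $k=1,\dots,K$, we create the roles of level $k$ in two stages.

**Drills.** A level-$k$ drill for agent $i$ has a message set and a signal set. For each message of $i$, it specifies a grid lottery over triples consisting of:

- a signal for $i$;
- orders for the other agents, in roles of level below $k$;
- a payment to $i$, as a function of the outcome and of the others' messages in those roles.

The other agents are not paid. For every such drill we create a *reference role* of agent $i$.

**Sessions.** A level-$k$ session $\sigma$ consists of one level-$k$ reference role per agent, a grid scheme on their message and signal sets, and a tolerance $\tau_\sigma\in\{1,1/2,\dots,1/K\}$. For every such session we create a fresh *working copy* of each of its $n$ reference roles. The copy has the same level and its own copy of the drill.

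The schemes $Q^d$ are of three kinds. Each role of positive level contributes its drill. Each session contributes its scheme, run on its working copies. Finally, an *idle* scheme sends level-0 orders and pays nothing.

For a tuple $\rho$ of roles, one per agent, let $y^\rho(m,s,\omega)$ be the marginal of a table $y$ that records the messages in these roles and the outcome under signals $s$. For a session $\sigma$ with reference roles $\rho$, let $\rho(i)$ use the reference role of $i$ and the working copies of all other agents. Define

$$d_\sigma(y)=\max_i\|y^{\rho(i)}-y^\rho\|_\infty,\qquad\chi_\sigma(y)=\min\{1,\max\{0,2-d_\sigma(y)/\tau_\sigma\}\}.$$

Let $\Pi_\sigma(y)$ be the profit of the session's scheme computed from $y$. We treat the idle scheme as a session with $\chi=1$.

Let $n_D$ be the number of roles of positive level and $n_S$ the number of sessions. Put $\varepsilon=1/(n_DK^2)$. The rule $w(y)$ gives weight $\varepsilon^k$ to the drill of each level-$k$ role. It divides the remaining weight among the sessions in proportion to

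$$\chi_\sigma(y)\,n_S^{K\Pi_\sigma(y)}.$$

**The mechanism $\mathcal M_K$** is the one that Lemma 4.1 gives for this rule, with $\eta=\varepsilon^{K+1}$. It depends only on $n$, $\Omega$, $r$ and $K$.

**Lemma 4.2.** *Consider an equilibrium of $\mathcal M_K$ in a $K$-regular instance, with table $Y$.*

1. *The profit is at least $\Pi_\sigma(Y)-4/K$ for every session with $d_\sigma(Y)\le\tau_\sigma$.*
2. *In a role of positive level, every local plan that a type uses maximizes, up to $2/K^2$, the payoff in the role's drill plus $\beta$ times the payoff in its session. Here $\beta\ge0$, and $\beta=0$ unless the role is a working copy in a session with $d_\sigma(Y)<2\tau_\sigma$.*

### 4.3 Screening Types and Actions

The last ingredient of Proposition 3.1 is a drill that extracts everything a given set of tests can reveal.

Let $V\subseteq\mathbb R^{\Lambda_i\times A_i}$ be a subspace containing the constants. The *footprint* of a mixed action $x$ of type $\lambda_i$ is

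$$\big(g\mapsto g(\lambda_i,x),\ c_i^{\lambda_i}(x)\big)\in V^*\times\mathbb R.$$

Let $P(\lambda_i)$ be the polyhedron of points obtained from this type's footprints by weakly raising the cost. Types with the same polyhedron form a *$V$-class*. Every vertex is the footprint of a pure action. A mixed action has a vertex as its footprint only if all actions in its support have that footprint.

**Lemma 4.3.** *There is a finite set $B$ and, for every $V$-class $\theta$, a full-support distribution $q(\cdot\mid\theta)$ on $B$, functions $g_{\theta,b}\in V$, and a map $b\mapsto v(\theta,b)$ onto the vertices of its polyhedron, with the following property. For $\lambda_i\in\theta$, a class $\theta'$ and a map $\alpha:B\to A_i$ maximize*

$$\Psi(\lambda_i;\theta',\alpha)=\sum_bq(b\mid\theta')\big[g_{\theta',b}(\lambda_i,\alpha(b))-c_i^{\lambda_i}(\alpha(b))\big]$$

*if and only if $\theta'=\theta$ and every $\alpha(b)$ has footprint $v(\theta,b)$.*

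We call these maximizers *faithful*. Adding one constant to all the $g_{\theta,b}$ does not change them.

## 5 Finding the Worst Retraction

In this section, instances are given explicitly with rational data. Costs are *distinct* if no type has two actions of equal cost. In that case, each vertex $v$ of $P(\lambda_i)$ is the footprint of exactly one action $a(\lambda_i,v)$. Consider the following procedure.

1. Let each $V_i$ be the space of constant functions.
2. For each $V_i$-class $\theta$ and vertex $v$, form the probe $\mathbb 1[\lambda_i\in\theta,\ a_i=a(\lambda_i,v)]$.
3. Simultaneously enlarge each $V_i$ by the test functions of the other agents' probes. If some space grew, return to step 2.

Let $\varphi^*$ have the final classes as cells and the actions $a(\lambda_i,v)$ as stand-ins, repeated if necessary so that all cells of an agent have equally many.

**Theorem 5.1.** *If costs are distinct, then $\varphi^*$ is a retraction, it is computed in polynomial time, and $W(I)=\mathrm{Opt}(I^{\varphi^*})$.*

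Typically, this retraction discards nothing of value.

**Theorem 5.2.** *Fix all data of an instance except $F$, with distinct costs and $|\Omega|\ge2$. For Lebesgue-almost every $F$,*

$$\lim_K\mathrm{Guar}(\mathcal M_K,I)=W(I)=\mathrm{Opt}(I).$$

In the non-Bayesian model of [CBCG24], an informed principal needs no messages. One extra bit per recommendation is enough.

**Theorem 5.3.** *Suppose that agents are risk neutral, have one type each, and have distinct costs. In time polynomial in the instance size and $\log(1/\epsilon)$, one can compute a scheme without messages in which exactly one strategy profile survives iterated strict dominance, and this profile has profit at least $W(I)-\epsilon$.*

Unless P = NP, the algorithmic results do not extend to tied costs.

**Proposition 5.1.** *It is NP-hard to distinguish $W(I)=0$ from $W(I)\ge1/81$, even with four risk-neutral agents, one type each, and zero costs.*

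## A Proofs Omitted from Section 3

### Proof of Lemma 3.1

Take an equilibrium in $I^\varphi$, which exists because the game is finite. In $I$, let each type follow the strategy of its cell. When that strategy prescribes $b$, the type privately draws an action from its stand-in and continues as if it had played $b$.

By (R1), the signature of a stand-in equals the corresponding law of $(\theta_{-i},\omega)$ in $I^\varphi$. Each type therefore earns the payoff of its cell, and the profit is unchanged.

Consider any pure strategy of a type $\lambda_i\in\theta_i$. Given $\theta_{-i}$, the play before the outcome, including $a_i$ and $b_{-i}$, is independent of $\lambda_{-i}$. Hence the joint law of this play, $\theta_{-i}$ and $\omega$ depends on the type and its action only through their signature.

In $I^\varphi$, the cell $\theta_i$ can copy this strategy, replace $a_i$ by the mixture from (R2), and continue as if it had played $a_i$. Its payments then have the same law and its cost is no greater. So the deviation is not profitable. ∎

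### Proof of Proposition 3.1

The proof uses Lemmas 4.2 and 4.3, which are proved in Appendix B.

Join two profiles in the support of $G$ if they share some agent's type. Assume first that this graph is connected. The $E_i$ are orthogonal projections, so $\|E_n\cdots E_1f\|=\|f\|$ forces $E_if=f$ for all $i$, which makes $f$ constant. By compactness, $\|E_n\cdots E_1-E\|<1$. Thus $I$ is $K$-regular for all large $K$.

Choose a worst equilibrium of each $\mathcal M_K$, with table $Y_K$. Pass to a subsequence along which the profits converge to their lower limit. All further subsequences are taken from this one.

**Step 1: a level that adds nothing new.** A role $\rho$ of agent $i$, a message $m$ and a signal $s$ define the equilibrium probe

$$(\lambda_i,a_i)\mapsto\Pr[\text{the local plan in }\rho\text{ sends }m\text{ and answers }s\text{ with }a_i\mid\lambda_i].$$

Agents randomize independently given their types. So each entry of a marginal table $Y_K^\rho$ is the value of $H$ at the corresponding probes.

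Let $X_i^{K,k}$ be the set of probes of $i$ of level at most $k$. Fix $\delta>0$. For each $k$ such that $X_i^{K,k+1}$ has a point at distance more than $\delta$ from $X_i^{K,k}$, select one such point. The selected points are $\delta$-separated in a fixed cube, so their number is bounded independently of $K$.

Hence there are levels $k_K<K$ at which the Hausdorff distance between $X_i^{K,k_K}$ and $X_i^{K,k_K+1}$ tends to zero for all $i$. Along a subsequence, both converge to a nonempty compact set $X_i$. Thus:

- **(a)** every point of $X_i$ is a limit of probes of level at most $k_K$;
- **(b)** every limit point of probes of level $k_K+1$ belongs to $X_i$.

Let $V_i$ be spanned by the constants and the test functions $h_i[\nu_{-i},\omega]$ with $\nu_j\in X_j$. Apply Lemma 4.3 to $V_i$. Let $\Theta_i$ be the set of classes, and call the resulting objects $B_i$, $q_i$ and $\Psi_i$.

**Step 2: the retraction.** Fix a nonempty finite list of these test functions that spans $V_i$ together with the constants. After adding one large constant to all the $g_{\theta,b}$, each of them is the average over this list of terms $zh+z'(1-h)$ with $z,z'\ge0$.

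Define a drill with messages $\Theta_i$ and signals $B_i$ as follows. On message $\theta$, it draws $b\sim q_i(\cdot\mid\theta)$ and a uniform $h=h_i[\nu_{-i},\omega]$ from the list. By (a), each $\nu_j$ is approximated by the probe of some $(\rho_j,m_j,s_j)$ of level at most $k_K$. The drill sends signal $b$ to $i$ and the orders $(\rho_j,s_j)$ to the others. It pays $u_i^{-1}(z)$ if their messages are the $m_j$ and the outcome is $\omega$, and $u_i^{-1}(z')$ otherwise.

For large $K$, rounding to the grid gives a drill of level $k_K+1$. Call its reference role $\rho_i^K$. The payoff of every type and local plan in this drill converges to $\Psi_i$. There are finitely many local plans, so unfaithful ones lose a fixed positive amount. By Lemma 4.2(2), only faithful plans are used in $\rho_i^K$ for large $K$.

Along a subsequence, the action of type $\lambda_i$ on signal $b$ converges in law to some $\varphi_i(\lambda_i,b)$. For $\lambda_i\in\theta$, its footprint is $v(\theta,b)$. The probes of $\rho_i^K$ converge to the stand-in probes $\nu_i[\theta,b]$, which lie in $X_i$ by (b).

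Signatures therefore consist of values of functions in $V_i$, and so are determined by footprints. This gives (R1). Every footprint lies weakly above a mixture of vertices, which gives (R2). Hence $\varphi$ is a retraction.

**Step 3: three linear facts.** Write $\nu_j\equiv\nu_j'$ if $\langle\nu_j-\nu'_j,g\rangle=0$ for all $g\in V_j$.

**(F1)** *For $g\in V_i$, we have $\|g\|_\infty\le\max_{\theta,b}|\langle\nu_i[\theta,b],g\rangle|/G_i(\theta)$.*

Indeed, $\langle\nu_i[\theta,b],g\rangle/G_i(\theta)$ is the value of $g$ at the vertex $v(\theta,b)$. Each $g(\lambda_i,a_i)$ is a convex combination of these values, with weights independent of $g$. This also shows that every probe is equivalent to a linear combination of stand-in probes.

**(F2)** *If $\nu_j,\nu_j'\in\operatorname{span}X_j$ and $\nu_j\equiv\nu_j'$ for all $j$, then $H(\nu,\omega)=H(\nu',\omega)$.*

Replace one coordinate at a time and use (1). By multilinearity, the test function of the other coordinates always lies in $V_j$.

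**(F3)** *The test functions of the stand-in probes span $V_i$.*

Their span contains the constants, as one sees by summing over $\theta_{-i}$ and $\omega$ for fixed $b_{-i}$. Given $\nu_j\in X_j$ for $j\ne i$, choose combinations $\tilde\nu_j\equiv\nu_j$ of stand-in probes. By (F2), the function $h_i[\nu_{-i},\omega]-h_i[\tilde\nu_{-i},\omega]\in V_i$ pairs to zero with every $\nu_i[\theta,b]$. By (F1), it vanishes.

**Step 4: a strict contract.** For a randomized contract $C$ of $I^\varphi$, let $J_C(\lambda_i;\theta',\alpha)$ be the payoff in $I$ of type $\lambda_i$ from the plan $(\theta',\alpha)$, when the others report their cells and play the recommended stand-ins.

If $C$ is IC, then every faithful plan maximizes $J_C$. This follows from Lemma 3.1, because faithful actions have the signatures and costs of the stand-ins.

Next we build a contract $C^\circ$. On reports $\theta$, it draws the recommendations $b_j\sim q_j(\cdot\mid\theta_j)$ independently. By (F3) and the full support of the $q_j$, there are numbers $x_i(\theta,b,\omega)$ such that, for all $\theta_i$ and $b_i$,

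$$\sum_{\theta_{-i},b_{-i},\omega}x_i(\theta,b,\omega)\Big(\prod_{j\neq i}q_j(b_j\mid\theta_j)\Big)\,h_i\big[(\nu_j[\theta_j,b_j])_{j\ne i},\omega\big]=g_{\theta_i,b_i}.$$

Add one constant to make all these numbers nonnegative, and let $C^\circ$ pay $u_i^{-1}(x_i)$. Then $J_{C^\circ}$ equals $\Psi_i$ plus a constant.

Fix an IC contract $C$ of $I^\varphi$ and $\gamma\in(0,1)$. Let $C_\gamma$ be the mixture $(1-\gamma)C+\gamma C^\circ$. There is a $\Delta>0$ such that, for every agent and type, each unfaithful plan is worse in $J_{C_\gamma}$ than each faithful plan by at least $\Delta$.

The payoff $J_{C_\gamma}$ is a fixed linear function of the test functions of the others' probes. This includes the cost term, since the law of their reports is obtained by summing over $\omega$. Let $G_{\min}=\min_{i,\lambda_i}G_i(\lambda_i)$. Choose the reciprocal $\tau$ of an integer so small that changing each test function by at most $2\tau/G_{\min}$ changes $J_{C_\gamma}$ by at most $\Delta/4$.

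**Step 5: the session is played faithfully.** For large $K$, let $\sigma_K$ be the session with reference roles $\rho^K_i$, scheme $C_\gamma$ rounded to the grid, and tolerance $\tau$. Along a subsequence, the probes of its working copies converge to vectors $\nu_i'[\theta,b]$. These lie in $X_i$ by (b). We may also assume that one of the following cases holds for all $K$.

*Case 1: $d_{\sigma_K}(Y_K)\ge2\tau$.* Then $\beta=0$ in Lemma 4.2(2). As in Step 2, the working copies are played faithfully for large $K$.

*Case 2: $d_{\sigma_K}(Y_K)<2\tau$.* Fix $i$, $\theta_{-i}$, $b_{-i}$ and $\omega$. Let $\nu_{-i}$ and $\nu'_{-i}$ be the corresponding stand-in probes and limit working probes. The function

$$g=h_i[\nu'_{-i},\omega]-h_i[\nu_{-i},\omega]$$

lies in $V_i$. Taking limits in the definition of $d_{\sigma_K}$ gives $|\langle\nu_i[\theta,b],g\rangle|\le2\tau$ for all $\theta$ and $b$. By (F1), $\|g\|_\infty\le2\tau/G_{\min}$.

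The payoff in the session is therefore within $\Delta/4+o(1)$ of $J_{C_\gamma}$. For large $K$, replacing an unfaithful plan by a faithful one raises the session payoff, and raises the drill payoff by a fixed amount. By Lemma 4.2(2), the working copies are again played faithfully, whatever the value of $\beta$.

In both cases $\nu'_i[\theta,b]\equiv\nu_i[\theta,b]$. By (F2), every marginal table that combines reference roles and working copies of $\sigma_K$ has the same limit, namely the table of truthful and obedient play in $I^\varphi$. Hence $d_{\sigma_K}(Y_K)\to0$, and $\Pi_{\sigma_K}(Y_K)$ converges to the profit of $C_\gamma$ in $I^\varphi$.

By Lemma 4.2(1), $\liminf_K\mathrm{Guar}(\mathcal M_K,I)$ is at least this profit. The retraction was fixed before $C$ and $\gamma$. Letting $\gamma\to0$ and taking the supremum over $C$ proves the claim for connected priors.

**Step 6: general priors.** Each connected component $Z$ of the support defines an instance $I_Z$ with the conditional prior, and each type belongs to exactly one of these instances. An equilibrium in $I$ restricts to an equilibrium in each $I_Z$. So there are retractions $\varphi_Z$ with

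$$\liminf_K\mathrm{Guar}(\mathcal M_K,I)\ge\sum_ZG(Z)\,\mathrm{Opt}(I_Z^{\varphi_Z}).$$

Repeat stand-ins so that the sets $B_i$ agree across components, which changes no optimum. The $\varphi_Z$ then combine into a retraction $\varphi$ of $I$. An IC contract of $I^\varphi$ restricts to an IC contract on each component, so the sum is at least $\mathrm{Opt}(I^\varphi)$. ∎

## B Proofs Omitted from Section 4

### Proof of Lemma 4.1

Let $\delta>0$ be small. Constants in $O(\cdot)$ depend only on $K$ and the schemes; this is possible because concavity gives $u_i(p)\le K\max\{1,p\}$. Let $\mathcal C=[0,|T|]^{M\times T\times\Omega}$, and let $R$ be its Euclidean diameter. By uniform continuity on $\mathcal C$, there is a $\zeta>0$ such that $\|y-y'\|_\infty\le\zeta$ implies $\|w(y)-w(y')\|_1\le\delta^2$.

Choose a multiple $L$ of $n$ with

$$\sqrt K\,|T|\,(1-1/K)^{L/n}\le\zeta\delta^2/2.$$

Let $\Gamma\subset\mathcal C$ be a finite product grid that is within $\xi=\zeta\delta^2/(2L)$ of every point of $\mathcal C$ in each coordinate.

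**The mechanism.** The agents simultaneously and privately send their messages and forecasts $f_1,\dots,f_L\in\Gamma$. The forecasts are assigned cyclically to agents $1,\dots,n$, so $f_L$ comes from agent $n$. Agent 1 also sends a report $y\in\Gamma$. Put $x=\min\{1,\|y-f_L\|_\infty/\zeta\}$. The principal secretly selects one of three modes.

- With probability $1-\delta-\delta^2$, it runs $Q(y)$, but cancels agent 1's payment with probability $x$.
- With probability $\delta$, it sends everyone a special order $\bot$. It pays agent 1 one unit with probability $1-x$, regardless of the outcome.
- With probability $\delta^2$, it sends a uniform $t\in T$ and observes $\omega$. Let $f_0$ be $|T|$ times the unit vector at $(m,t,\omega)$. Each agent receives one unit with probability $\frac1L\sum_l\big(1-\|f_l-f_{l-1}\|_2^2/R^2\big)$, where $l$ ranges over that agent's forecasts.

In equilibrium, agents answer $\bot$ at zero cost. Their messages and their answers to the other orders form a behavior. Its table is $Y=\mathbb E[f_0]$.

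**The last forecast is accurate.** Since $n\ge2$, a forecast affects its author's payoff only through its own quadratic score. Thus $f_l$ is within $\xi$, in each coordinate, of the mean of $f_{l-1}$ given the author's type and pure strategy.

Let $g(\lambda)=\mathbb E[f_0\mid\lambda]$. Averaging over agent 1's strategy shows that $\mathbb E[f_1\mid\lambda]$ is within $\xi$ of $E_1g$. For $l\ge2$, the target $f_{l-1}$ comes from another agent, so the author's own randomization is uninformative about it. By induction, $f_L$ is almost surely within $L\xi$ of $(E_n\cdots E_1)^{L/n}g$.

We have $(E_n\cdots E_1)^k-E=(E_n\cdots E_1-E)^k$. Also $\|\cdot\|_\infty\le\sqrt K\|\cdot\|_{L^2(G)}$ on the support of $G$. Therefore

$$\|f_L-Y\|_\infty\le\zeta\delta^2\quad\text{almost surely.}$$

**The report is accurate.** Fix a type of agent 1. For a report $y$, let $\bar x=\min\{1,\|y-Y\|_\infty/\zeta\}$, so that $|x-\bar x|\le\delta^2$. For a plan, let $U\ge0$ be its expected utility from payments in $Q(Y)$, and let $c$ be its expected cost there. Let $U^*\ge0$ be the maximum of $U-c$ over plans.

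If $\bar x=1$, the payoff is at most $O(\delta^2)$. If $\bar x<1$, then $\|w(y)-w(Y)\|_1\le\delta^2$, and the payoff is

$$(1-\delta)\big[(1-\bar x)U-c\big]+\delta u_1(1)(1-\bar x)\pm O(\delta^2).$$

An optimal plan, combined with the grid point nearest to $Y$, earns at least $(1-\delta)U^*+\delta u_1(1)-O(\delta^2)$. Recall that $u_1(1)\ge1/K$. For small $\delta$, every best response therefore has $\bar x=O(\delta)$ and $U-c\ge U^*-O(\delta^2)$.

Consequently, in equilibrium, $x=O(\delta)$ and $\|w(y)-w(Y)\|_1\le\delta^2$ almost surely. The profit, and the payoff of every plan of every other agent, are then within $O(\delta)$ of their values in $Q(Y)$. A sufficiently small $\delta$ gives both claims. ∎

### Proof of Lemma 4.2

**Part 1.** Let $\bar w$ be the normalized session weights at $Y$, and let $\chi_{\sigma}(Y)=1$. The normalizing sum is at least $n_S^{K\Pi_\sigma}$, and $\chi\le1$. So every session $\sigma'$ of positive weight satisfies

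$$K\Pi_{\sigma'}\ge K\Pi_\sigma+\log_{n_S}\bar w_{\sigma'}.$$

The entropy of $\bar w$ in base $n_S$ is at most 1, so $\sum_{\sigma'}\bar w_{\sigma'}\Pi_{\sigma'}\ge\Pi_\sigma-1/K$. The drills have total weight at most $1/K^2$ and pay at most $K$. Since $\Pi_\sigma\le1$, Lemma 4.1 bounds the profit below by

$$\Pi_\sigma-2/K-1/K^2-\eta\ge\Pi_\sigma-4/K.$$

**Part 2.** The local plan of a level-$k$ role affects its owner's payoff in $Q(Y)$ in only three ways:

- through its own drill, which has weight $\varepsilon^k$;
- through its session, if it is a working copy;
- through costs incurred in other agents' drills of higher level, whose total weight is at most $n_D\varepsilon^{k+1}$.

Apply Lemma 4.1(1) to a change of this local plan alone, and divide by $\varepsilon^k$. The error is at most $n_D\varepsilon+\eta/\varepsilon^k\le2/K^2$. The factor $\beta$ is the session's weight divided by $\varepsilon^k$, and it vanishes when $d_\sigma(Y)\ge2\tau_\sigma$. ∎

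### Proof of Lemma 4.3

For a class $\theta$, any $\lambda_i\in\theta$ and $g\in V$, let

$$U_\theta(g)=\max_{a_i}\big[g(\lambda_i,a_i)-c_i^{\lambda_i}(a_i)\big].$$

The polyhedron of $\theta$ is the epigraph of a polyhedral convex function whose conjugate is $U_\theta$. Different classes therefore have different functions $U_\theta$. Also, each vertex is the unique maximizer for a nonempty open set of $g$, and for almost every $g$ each class has a unique maximizing vertex.

Choose a finite family $(g_b)_{b\in B}$ in $V$ that contains:

- for each vertex of each class, a function for which it is the unique maximizer;
- for each pair of classes, a function at which their values $U_\theta$ differ;
- the zero function.

Since $U_\theta(0)=0$ for every class, no two of the vectors $z_\theta=(U_\theta(g_b))_b$ differ by a constant vector. This property and the uniqueness of the selected maximizers survive small perturbations. Perturb the family so that every class $\theta$ has a unique maximizing vertex $v(\theta,b)$ for every $g_b$.

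Let $\bar z_\theta$ be $z_\theta$ minus its mean. These vectors are distinct. For a small $\xi>0$, set

$$q(b\mid\theta)=\frac1{|B|}+\xi\,\bar z_\theta(b)>0,\qquad g_{\theta,b}=g_b-\frac\xi2\|\bar z_\theta\|_2^2.$$

For $\lambda_i\in\theta$ and any report $\theta'$, the optimal maps $\alpha$ are exactly those with footprints $v(\theta,b)$. They earn

$$\operatorname{mean}(z_\theta)+\frac\xi2\|\bar z_\theta\|_2^2-\frac\xi2\|\bar z_\theta-\bar z_{\theta'}\|_2^2,$$

which is uniquely maximized at $\theta'=\theta$. ∎

## C Proofs Omitted from Section 5

### Proof of Theorem 5.1

**Running time and validity.** Every round but the last increases a dimension, so there are at most $\sum_i|\Lambda_i||A_i|$ rounds. In each round, agent $i$ has at most $|\Lambda_i||A_i|$ probes, all with entries in $\{0,1\}$. The test functions thus have polynomial number and bit size, and we keep a basis chosen among them and the constant 1. Vertices are found by linear programming, and classes by comparing vertex sets.

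At termination, the test functions of $\varphi^*$ lie in the spaces $V_i$. Footprints then determine signatures, so (R1) and (R2) hold.

**Minimality.** Let $\varphi$ be any retraction, and let $V_i^\varphi$ be the span of its test functions. Initially $V_i\subseteq V_i^\varphi$ for all $i$. Suppose that this holds at the start of a round.

By (R2), every vertex of $P(\lambda_i)$ is the footprint of a stand-in of $\varphi$. By (R1), these footprints are constant on each cell of $\varphi$. Hence each cell lies inside one $V_i$-class. Since costs are distinct, for each cell and each vertex $v$ there is a $b$ such that

$$\varphi_i(\lambda_i,b)=a(\lambda_i,v)\quad\text{for all }\lambda_i\text{ in the cell.}\tag{2}$$

Every probe formed in this round is therefore a sum of stand-in probes of $\varphi$. By multilinearity, the inclusions $V_i\subseteq V_i^\varphi$ persist. So (2) holds at termination.

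Take an IC contract of $I^{\varphi^*}$. By Lemma 3.1, it gives an equilibrium in $I$. By (2), this equilibrium can be played in $I^\varphi$. It is an equilibrium there too, since any deviation of a cell can be carried out by its types in $I$. Thus $\mathrm{Opt}(I^\varphi)\ge\mathrm{Opt}(I^{\varphi^*})$, and Theorem 3.1 completes the proof. ∎

### Proof of Theorem 5.2

Fix an outcome $\omega_1$. The following conditions fail only on the zero sets of finitely many nonzero polynomials in the numbers $F^\lambda_a(\omega_1)$.

1. When everyone plays a zero-cost action, different types of the same agent assign different probabilities to $\omega_1$.
2. For each $i$ and $\lambda$, consider the all-ones vector and the vectors $F^\lambda_{(\cdot,a_{-i})}(\omega_1)\in\mathbb R^{A_i}$. Any $|A_i|$ or fewer of them are linearly independent.

Assume both. The polyhedron $P(\lambda_i)$ has exactly one point of cost zero. By the first condition, this point distinguishes the types after the first round, so the final classes are singletons.

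Let $S_i(\lambda_i)$ be the set of stand-ins of $\lambda_i$ under $\varphi^*$. A function in $V_i$ is determined on $\{\lambda_i\}\times A_i$ by its values on $S_i(\lambda_i)$. By the second condition, every $\lambda$ in the support of $G$ satisfies

$$|S_i(\lambda_i)|\ge\min\Big\{|A_i|,\ 1+\prod_{j\ne i}|S_j(\lambda_j)|\Big\}.$$

If $S_i(\lambda_i)\ne A_i$, then $|S_i(\lambda_i)|>|S_j(\lambda_j)|$ for all $j\ne i$. So, in each such profile, at most one agent has lost an action.

For a lost action $a_i$, condition (R2) gives a mixture on $S_i(\lambda_i)$ of no greater cost. Since the other agents have lost nothing, this mixture has the same outcome law as $a_i$ against *every* $a_{-i}$, at every supported profile containing $\lambda_i$.

Take an IC contract of $I$. Whenever it would recommend an action that is lost for the reported type, recommend a draw from the corresponding mixture instead, keeping the payments. Replacing the others' recommendations changes no outcome law for agent $i$, even if $i$ deviates. Agent $i$'s own recommendation is a garbling of the old one, so no deviation earns more than the old equilibrium payoff. Truthful and obedient play earns at least that payoff.

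The new contract is therefore IC, has the same profit, and uses only stand-ins. Hence $\mathrm{Opt}(I^{\varphi^*})\ge\mathrm{Opt}(I)\ge W(I)$. Theorems 5.1 and 3.1 give the claim. ∎

### Proof of Theorem 5.3

Let $S_i$ be the stand-ins of $\varphi^*$ and $S=\prod_iS_i$. An action that gives a vertex in one round does so in all later rounds, since the function exposing it remains available. Let its *rank* be the number of updates made before it first gives a vertex.

For each $a_i\in S_i$, linear programming yields numbers $x^{a_i}(a_{-i},\omega)\ge0$ of polynomial bit size such that $a_i$ uniquely maximizes

$$a_i'\mapsto\sum_{a_{-i}\in S_{-i},\,\omega}x^{a_i}(a_{-i},\omega)F_{(a_i',a_{-i})}(\omega)-c_i(a_i').\tag{3}$$

We can take them to vanish unless all actions in $a_{-i}$ have smaller rank than $a_i$. Nonnegativity is no restriction, because adding a constant over all outcomes preserves the maximizer. For rank 0, take $x^{a_i}=0$.

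By [CBCG24, Section 3], an IC randomized contract within $\epsilon/2$ of the optimum can be computed in time polynomial in the instance size and $\log(1/\epsilon)$. Apply this to $I^{\varphi^*}$, obtaining $\mu\in\Delta(S)$ and payments $\pi^i_a(\omega)$. By Lemma 3.1, this contract is also IC in $I$.

**The scheme.** Orders are pairs in $S_i\times\{0,1\}$. With probability $1-\delta$, draw $a\sim\mu$ and send $(a_i,1)$ to each agent. With probability $\delta$, send a uniformly random order profile in which at most one bit is 1.

Each order $t_i$ has a schedule $z^{t_i}$. If $t_i=(a_i,1)$ and $\mu$ recommends $a_i$ with positive probability, set

$$z^{t_i}(a_{-i},\omega)=(1-\delta)\,\mu(a_{-i}\mid a_i)\,\pi^i_a(\omega)+\delta\,x^{a_i}(a_{-i},\omega).$$

For every other order with action $a_i$, set $z^{t_i}=x^{a_i}$. Agent $i$ is paid only when all the other bits are 0, and then receives $z^{t_i}(a_{-i},\omega)/\Pr[t_{-i}\mid t_i]$.

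**Analysis.** Suppose that the others obey the bit-0 orders on which $z^{t_i}$ is supported. Then agent $i$'s payoff given $t_i$ is (3) with $z^{t_i}$ in place of $x^{a_i}$. By induction on the rank, iterated strict dominance forces obedience to all bit-0 orders. One more round forces obedience to all bit-1 orders, because a mixture of a weak and a strict incentive is strict.

Let $B\ge1$ bound all payments $\pi$ and all sums $\sum_{a_{-i},\omega}x^{a_i}(a_{-i},\omega)$. The profit is within $O(\delta nB)$ of that of $(\mu,\pi)$. Since $B$ has polynomial bit size, so does a $\delta$ that makes this error at most $\epsilon/2$. By Theorem 5.1, the profit is at least $W(I)-\epsilon$. ∎

### Proof of Proposition 5.1

Take a 3SAT formula and add the clause $x\vee\neg x$ for every variable $x$. An action of each agent is a clause together with one of its literals. The outcome reveals the four chosen clauses and a success bit, which is the reward. Success occurs exactly when agents 1 and 2 choose opposite literals and agents 3 and 4 also choose opposite literals. The instance has polynomial size.

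**Satisfiable formulas.** Fix a satisfying assignment. Give each agent one stand-in per clause, which selects a true literal of that clause. No single deviation produces success, since the other pair still chooses two true literals. Every action thus has the signature of the stand-in for its clause. This is a retraction without reward, so $W(I)=0$.

**Unsatisfiable formulas.** Consider any retraction. Outcomes reveal clauses, so by (R2) every agent has, for each clause, a stand-in supported on that clause. Select a literal to which this stand-in gives probability at least $1/3$.

The literals selected for agent 1 meet every clause, so they include both $x$ and $\neg x$ for some variable $x$. Those selected for agent 2 include one of these two, because of the clause $x\vee\neg x$. Hence some stand-ins of agents 1 and 2 choose opposite literals with probability at least $1/9$. The same holds for agents 3 and 4.

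Recommending these four stand-ins without payments is IC and earns at least $1/81$. By Theorem 3.1, $W(I)\ge1/81$. ∎
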